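\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\rR}{\mathrel{\mathcal R}}
\newcommand{\rS}{\mathrel{\mathcal S}}
\newcommand{\rA}{\mathrel{\mathcal A}}
\newcommand{\rB}{\mathrel{\mathcal B}}
\newcommand{\lR}{\mathrel{\overline{\mathcal R}}}
\newcommand{\lS}{\mathrel{\overline{\mathcal S}}}
\newcommand{\lA}{\mathrel{\overline{\mathcal A}}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\Ar}[1]{\xRightarrow{#1}}
\newcommand{\iar}[1]{\xrightarrow{#1}_{\mathrm{int}}}
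\newcommand{\resp}[1]{\xrightharpoonup{#1}}
\newcommand{\hyp}{\Longrightarrow}
\newcommand{\red}{\longmapsto}
\newcommand{\Red}{\Longmapsto}
\newcommand{\tp}{\mathbin{\|\!{>}}}
\newcommand{\out}[1]{c!v\triangleright #1}
\newcommand{\go}{^{\rightarrow}}
\newcommand{\st}{^{\times}}
\newcommand{\V}{\mathcal V}
\newcommand{\Res}{\mathcal O}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\may}{\sqsubseteq_{\mathrm{may}}}
\newcommand{\must}{\sqsubseteq_{\mathrm{must}}}

\begin{document}

\title[Soundness for probabilistic wireless networks]
{A Short Proof of Soundness for Simulations of Probabilistic Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the soundness results of Cerone and
Hennessy for probabilistic wireless networks: simulations are sound for
may-testing, and deadlock simulations are sound for must-testing.

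We first describe how a network interacts with a whole test, and then turn
each computation of one experiment directly into a computation of the other.
The only probabilistic tool is the Markov property, and the networks need not
be finitary. We also show by a two-state example that the published
must-testing statement fails in one degenerate situation, where the network
under test has no input nodes and can itself report success. Our proof covers
every other case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Protocols for wireless networks combine random choices with local broadcast,
in which a message reaches just the stations within range of its sender. A
natural way to compare two such protocols is to attach the same test to each
and to compare the probabilities with which it succeeds. As this involves all
possible tests, one wants a proof method which mentions the two networks
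alone.

Cerone and Hennessy \cite{CH} supply two such methods. Their main results
state that, for finitary networks, simulations are sound for the may-testing
preorder and deadlock simulations are sound for the must-testing preorder.
Their proof has four stages.
\begin{enumerate}
\item A test is factorised into networks with one node each.
\item For one such node, actions are decomposed and recomposed, with sixteen
cases in each direction.
\item Each simulation preorder is shown to agree with a variant in which
single actions are matched. This rests on the theory of finitary systems of
Deng, van Glabbeek, Hennessy and Morgan \cite{DGHM09}.
\item Having shown that the preorders are preserved by composition, they
remove the interface of the composed network and compare outcomes.
\end{enumerate}

We show that these stages can be bypassed. Soundness only concerns the
reductions of an experiment, and there are just two kinds of these, however
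large the test: \emph{private} steps of the tested network, and \emph{joint}
steps of the network and the test. Given a computation of one experiment, we
match it piece by piece in the other and concatenate the answers. For
may-testing the pieces are single steps. For must-testing they are
\emph{rounds}, each consisting of a possibly infinite stretch of private steps
followed by one joint step. The answer to a round always contains a real step,
so infinitely many rounds are answered by an infinite computation. Divergence
within a round is matched by the very definition of deadlock simulation. Thus
no analysis of divergence is needed, and no finiteness assumption either. We
use definitions from \cite{CH,DGHM09}, but none of their results.

The may-testing theorem is proved for all networks (Theorem~\ref{thm:may}).
The must-testing theorem, as printed in \cite[Section~6.2]{CH}, is false
(Example~\ref{ex:counter}). We prove it whenever the networks have an input
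node, and also whenever success is reported by tests alone, which is the use
intended in \cite[Section~6.3]{CH}. In the remaining case we prove it under a
condition which every sound deadlock simulation has to satisfy
(Theorem~\ref{thm:must}).

Section~\ref{sec:background} introduces hyper-derivations and states the three
properties of them that we use. Section~\ref{sec:calculus} recalls networks
and testing. In Section~\ref{sec:ext} we recall the extensional actions and
relate them to the reductions of an experiment. The two soundness theorems are
proved in Section~\ref{sec:sound}, and the properties of hyper-derivations in
Section~\ref{sec:technical}. Related work is discussed in
Section~\ref{sec:conclusions}.

\section{Background}\label{sec:background}

The notions in this section come from \cite{DGHM09}. A
\emph{sub-distribution} over a set $S$ is a function $\Delta:S\to[0,1]$ whose
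\emph{mass} $|\Delta|=\sum_s\Delta(s)$ is at most $1$. It is a
\emph{distribution} if its mass is $1$. We write $\varepsilon$ for the zero
function, and identify a state with the point distribution at that state.

A relation $\rB$ between sub-distributions is \emph{linear} if
$\Delta_i\rB\Theta_i$, for countably many $i$, implies
$\sum_ip_i\Delta_i\rB\sum_ip_i\Theta_i$ whenever $p_i\ge0$ and
$\sum_ip_i|\Delta_i|\le1$.

\begin{defi}[Lifting]\label{def:lift}
Let $\rR$ relate states to sub-distributions. We write $\Delta\lR\Theta$ if
$\Delta=\sum_ip_is_i$ and $\Theta=\sum_ip_i\Theta^i$ for a countable family
with $p_i>0$ and $s_i\rR\Theta^i$. \qed
\end{defi}

The relation $\lR$ is linear and does not increase mass. In \cite{CH} the
family is finite; Appendix~\ref{app} checks that our theorems apply under that
convention too.

\begin{lem}\label{lem:lift}
Suppose $\Delta\lR\Theta$.
\begin{enumerate}
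\item If $\Delta=\Delta_1+\Delta_2$, then $\Theta=\Theta_1+\Theta_2$ with
$\Delta_j\lR\Theta_j$ for $j=1,2$.
\item Let $\rB$ be linear, and assume that $s\rR\Psi$ and $s\rA\Phi$ always
imply $\Psi\rB\Psi'$ for some $\Psi'$ with $\Phi\lR\Psi'$. Then
$\Delta\lA\Delta'$ implies $\Theta\rB\Theta'$ for some $\Theta'$ with
$\Delta'\lR\Theta'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Delta$ and $\Theta$ as in Definition~\ref{def:lift}. For (i) take
$\Theta_j=\sum_ip_i\frac{\Delta_j(s_i)}{\Delta(s_i)}\Theta^i$. For (ii) write
also $\Delta=\sum_jq_jt_j$ and $\Delta'=\sum_jq_j\Delta^j$ with
$t_j\rA\Delta^j$. Apply the assumption to every pair $(i,j)$ with $s_i=t_j$,
and add up with weights $p_iq_j/\Delta(s_i)$. These weights sum to $p_i$ over
$j$ and to $q_j$ over $i$.
\end{proof}

Now let $\to$ be a transition relation from states to distributions; we write
$\to$ for its lifting as well. Some states are declared \emph{successful}. A
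computation stops on success, so we give these states no transitions. A state
without transitions is \emph{terminal}. A sub-distribution is called
successful, terminal, and so on, if every state in its support is. Its
\emph{value} $\V(\Delta)$ is the mass it gives to successful states, and
$\Delta^\circ$ is its restriction to unsuccessful states.

\begin{defi}[Hyper-derivations and outcomes]\label{def:hyper}
We write $\Delta\hyp\Delta'$ if there are sub-distributions
$\Delta_k\go,\Delta_k\st$, for $k\ge0$, with
\[
\Delta=\Delta_0\go+\Delta_0\st,\qquad
\Delta_k\go\to\Delta_{k+1}\go+\Delta_{k+1}\st,\qquad
\Delta'=\sum_k\Delta_k\st .
\]
The set of \emph{outcomes} of $\Delta$ is
$\Res(\Delta)=\{\V(\Delta')\mid\Delta\hyp\Delta',\ \Delta'\text{ terminal}\}$.
\qed
\end{defi}

It is immediate that $\hyp$ is reflexive, contains $\to$, never increases mass
and never decreases value. Every $\Delta$ has a terminal hyper-derivative: at
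each stage stop the terminal states and move the others.

\begin{thm}\label{thm:hyper}
For every transition relation the following hold.
\begin{enumerate}
\item \emph{(Linearity)} The relation $\hyp$ is linear, and is the lifting of
its restriction to states.
\item \emph{(Concatenation)} If $\Delta_k\hyp\Delta_{k+1}+\Xi_k$ for all
$k\ge0$, then $\Delta_0\hyp\Delta'$ for some $\Delta'\ge\sum_k\Xi_k$. If
moreover $\Delta_k\to\Delta_{k+1}$ and $\Xi_k=\varepsilon$ for infinitely many
$k$, then $\Delta_0\hyp\sum_k\Xi_k$. In particular $\hyp$ is transitive.
\item \emph{(Cutting)} Let $\to$ be the union of two transition relations
$\to_1$ and $\to_2$, and let $\hyp_1$ denote hyper-derivation for $\to_1$. If
$\Delta_0\hyp\Delta'$, then there are sub-distributions with
\[
\Delta_k\hyp_1\Delta_k\go+\Delta_k\st,\qquad
\Delta_k\go\to_2\Delta_{k+1}\quad(k\ge0),\qquad
\Delta'=\sum_k\Delta_k\st .
\]
\end{enumerate}
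\end{thm}

\begin{proof}
See Section~\ref{sec:technical}.
\end{proof}

\section{The calculus}\label{sec:calculus}

We recall from \cite{CH} what is needed to state the theorems.

\subsection{Networks}

The code run by a station is a closed state $s$ of the grammar
\[
s::=c!\langle e\rangle.p\mid c?(x).p\mid\tau.p\mid\omega\mid s+s\mid
\mathsf{if}\ b\ \mathsf{then}\ s\ \mathsf{else}\ s\mid A(\tilde e)\mid\mathbf 0,
\qquad p::=s\mid p\oplus_rp .
\]
The usual rules give transitions $s\ar{\alpha}\Delta$, where $\alpha$ is
$\tau$, $c!v$ or $c?v$, and $\Delta$ is a finitely supported distribution. A
state \emph{reports success} if, up to structural congruence, it has $\omega$
as a summand. Nothing more about code is used in our proofs. A \emph{reaction}
of $s$ to $(c,v)$ is any $\Delta$ with $s\ar{c?v}\Delta$, or $s$ itself if
there is no such $\Delta$. Thus a reaction always exists.

A \emph{network} $\M$ is a finite digraph without loops, together with an
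assignment of code to some of its vertices. We call these vertices its
\emph{nodes}, and the others \emph{external}. All networks are
\emph{well-formed}: no edge joins two external vertices, and no external
vertex is isolated. A vertex $n$ is \emph{in range} of $m$ if there is an edge
from $m$ to $n$. The sets $\In(\M)$ and $\Out(\M)$, the input and output nodes
of \cite{CH}, consist of the external vertices with an outgoing and an
incoming edge respectively. A network is \emph{successful} if the code at one
of its nodes reports success.

The intensional rules of \cite[Section~3.2]{CH} apply one axiom at each node
and take the product of the results. Written node by node, they define the
following transitions.
\begin{enumerate}
\item $\M\iar{m.\tau}\Delta$: the node $m$ makes a $\tau$-transition.
\item $\M\iar{m.c!v}\Delta$: the node $m$ makes a $c!v$-transition, and every
node in range of $m$ performs a reaction to $(c,v)$.
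\item $\M\iar{m.c?v}\Delta$, where $m$ is not a node: every node in range of
$m$ performs a reaction to $(c,v)$.
\end{enumerate}
In each case $\Delta$ is the product of the distributions chosen at the nodes
concerned. The graph, the set of nodes and the code at all other nodes are
unchanged.

\subsection{Testing}

The \emph{experiment} $\M\tp\T$ is defined when no node of $\M$ is a vertex of
the network $\T$, the \emph{test}. It is the network obtained by taking the
union of the graphs and of the code assignments. We extend $\tp$ bilinearly to
sub-distributions.

A network has the \emph{reduction} $\E\red\Phi$ if it is unsuccessful and
either $\E\iar{m.\tau}\Phi$ or $\E\iar{m.c!v}\Phi$, for some $m,c,v$.
Hyper-derivation for $\red$ is written $\Red$, and outcomes of networks always
refer to it. We write $\Red^+$ for the composite of $\Red$, $\red$ and $\Red$,
in that order; it is linear.

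\begin{defi}[Testing preorders]
Let $\M$ and $\N$ have the \emph{same interface}, that is, $\In(\M)=\In(\N)$
and $\Out(\M)=\Out(\N)$. Let $\T$ range over the tests for which both
$\M\tp\T$ and $\N\tp\T$ are defined.
\begin{enumerate}
\item $\M\may\N$ if for all $\T$ and all $p\in\Res(\M\tp\T)$ there is
$q\in\Res(\N\tp\T)$ with $p\le q$.
\item $\M\must\N$ if for all $\T$ and all $q\in\Res(\N\tp\T)$ there is
$p\in\Res(\M\tp\T)$ with $p\le q$. \qed
\end{enumerate}
\end{defi}

\section{Extensional Semantics}\label{sec:ext}

\subsection{Extensional Actions}

To the three kinds of action in \cite{CH} we add an \emph{idle} action
$\iota$. It is a notational device for the steps that a test takes on its own.

\begin{defi}[Actions]
A successful network has no actions. An unsuccessful network $\M$ has the
following ones.
\begin{enumerate}
\item $\M\ar{\tau}\Delta$ if $\M\iar{m.\tau}\Delta$, or if
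$\M\iar{m.c!v}\Delta$ and no external vertex is in range of $m$.
\item $\M\ar{\out\eta}\Delta$ if $\M\iar{m.c!v}\Delta$ and
$\eta\neq\emptyset$ is the set of external vertices in range of $m$.
\item $\M\ar{n.c?v}\Delta$ if $\M\iar{n.c?v}\Delta$ and $n\in\In(\M)$.
\item $\M\ar{\iota}\M$. \qed
\end{enumerate}
\end{defi}

For networks, $\hyp$ denotes hyper-derivation for $\ar{\tau}$, and
\emph{reachable} refers to the actions above. A network is \emph{finitary} if
the system reachable from it is finite-state and finitely branching.

\begin{defi}[Weak actions]\label{def:weak}
The relation $\Ar{\tau}$ is $\hyp$. For $\lambda\neq\tau$, the relations
$\Ar{\lambda}$ form the least family of linear relations such that
\begin{enumerate}[label=(\alph*)]
\item $\Theta\hyp\Theta_1\ar{\lambda}\Theta_2\hyp\Theta'$ implies
$\Theta\Ar{\lambda}\Theta'$;
\item $\Theta\Ar{\out{\eta_1}}\Theta_1\Ar{\out{\eta_2}}\Theta'$ and
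$\eta_1\cap\eta_2=\emptyset$ imply
$\Theta\Ar{\out{(\eta_1\cup\eta_2)}}\Theta'$. \qed
\end{enumerate}
\end{defi}

Clause (b) lets a multicast stand in for a broadcast. By induction on the
definition, weak actions do not increase mass, and
\begin{equation}\label{eq:nosuccess}
\Theta\Ar{\lambda}\Theta'\text{ with }\lambda\ne\tau
\quad\text{implies}\quad\V(\Theta)=0 .
\end{equation}
Indeed, in clause (a) we have $\V(\Theta)\le\V(\Theta_1)=0$, because
successful networks have no actions.

\subsection{Composition and Decomposition Results}\label{sec:comp}

Fix a set $I$. In this subsection every network under test has $I$ as its set
of inputs and can be composed with $\T$; both properties are preserved by
transitions. We define the \emph{responses} $\T\resp{\lambda}\Lambda$ of a
test to the actions $\lambda\ne\tau$ as follows.
\begin{enumerate}
\item $\T\resp{\out\eta}\Lambda$ if $\Lambda$ results from each node of $\T$
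in $\eta$ performing a reaction to $(c,v)$.
\item $\T\resp{n.c?v}\Lambda$ if $\T\iar{n.c!v}\Lambda$ and $n\in I$.
\item $\T\resp{\iota}\Lambda$ if $\T\iar{n.\tau}\Lambda$, or if
$\T\iar{n.c!v}\Lambda$ and $n\notin I$.
\end{enumerate}
Responses depend on the network under test only through $I$.

\begin{prop}[Decomposition]\label{prop:decomp}
If $\T$ is unsuccessful, the reductions of $\M\tp\T$ are exactly
\begin{itemize}
\item the \emph{private} reductions to $\Delta\tp\T$, where
$\M\ar{\tau}\Delta$, and
\item the \emph{joint} reductions to $\Delta\tp\Lambda$, where
$\M\ar{\lambda}\Delta$ and $\T\resp{\lambda}\Lambda$ for some
$\lambda\neq\tau$.
\end{itemize}
\end{prop}

\begin{proof}
If $\M$ is successful there are no reductions and no actions, so assume that
it is not. An edge of the experiment which touches a node of $\M$ belongs to
$\M$, by the definition of $\tp$. An edge between two nodes of $\T$ belongs to
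$\T$, since $\M$ is well-formed.

Now consider the node which acts. Suppose it belongs to $\M$. Its $\tau$-steps
and its broadcasts with no external vertex in range leave $\T$ unchanged;
these are the private reductions. A broadcast whose range contains the set
$\eta\ne\emptyset$ of external vertices is heard by exactly the nodes of $\T$
in $\eta$; these are the joint reductions with $\lambda=\out\eta$. Suppose
instead that the acting node $n$ belongs to $\T$. If $n\in I$, its broadcasts
are the joint reductions with $\lambda=n.c?v$. All its other steps leave $\M$
unchanged, and are the joint reductions with $\lambda=\iota$.
\end{proof}

We write $\red_{\mathrm j}$ for joint reduction, and $\Red_{\mathrm p}$ for
hyper-derivation by private reductions. For unsuccessful $\T$ the private
reductions are a copy of the $\tau$-actions. Hence
\begin{equation}\label{eq:private}
\Theta\hyp\Theta'\quad\text{implies}\quad\Theta\tp\T\Red\Theta'\tp\T,
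\end{equation}
and $\M\tp\T\Red_{\mathrm p}\Phi$ implies $\Phi=\Delta\tp\T$ for some $\Delta$
with $\M\hyp\Delta$.

Next we compose a weak action with a response. The test may succeed before the
weak action is complete, which stops the experiment. The term $\Omega$ below
collects the mass on which the test has succeeded.

\begin{prop}[Composition]\label{prop:comp}
Suppose that $\T$ is unsuccessful, $\Theta\Ar{\lambda}\Theta'$ and
$\T\resp{\lambda}\Lambda$. Then there is a successful $\Omega$ such that
\[
\Theta\tp\T\;\Red^+\;(\Theta'\tp\Lambda^\circ)+\Omega
\qquad\text{and}\qquad
|\Theta'|\,\V(\Lambda)\le|\Omega|\le|\Theta|\,\V(\Lambda).
\]
\end{prop}

\begin{proof}
We use induction on Definition~\ref{def:weak}, for all $\T$ and $\Lambda$ at
once. The conclusion is preserved by linear combinations, which leaves the two
clauses.

For (a), Proposition~\ref{prop:decomp}, \eqref{eq:private} and linearity give
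\[
\Theta\tp\T\;\Red\;\Theta_1\tp\T\;\red\;\Theta_2\tp\Lambda\;\Red\;
(\Theta'\tp\Lambda^\circ)+\Omega,
\qquad\text{where }\Omega=\Theta_2\tp(\Lambda-\Lambda^\circ).
\]
The bounds hold because $|\Theta'|\le|\Theta_2|\le|\Theta|$.

For (b), $\Lambda$ is given by one reaction at each node of $\T$ in
$\eta_1\cup\eta_2$. Performing those in $\eta_1$ gives
$\T\resp{\out{\eta_1}}\Lambda_1$. As $\eta_1$ and $\eta_2$ are disjoint, each
$\U$ in the support of $\Lambda_1$ can still perform those in $\eta_2$. This
gives $\U\resp{\out{\eta_2}}\Lambda_\U$ with
$\Lambda=\sum_\U\Lambda_1(\U)\Lambda_\U$. If $\U$ is successful, then success
is reported at a node in $\eta_1$. That node does not change again, so
$\Lambda_\U$ is successful. Therefore
\begin{equation}\label{eq:split}
\Lambda^\circ=\sum_\U\Lambda_1^\circ(\U)\,\Lambda_\U^\circ,\qquad
\V(\Lambda)=\V(\Lambda_1)+\sum_\U\Lambda_1^\circ(\U)\,\V(\Lambda_\U).
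\end{equation}
The induction hypothesis gives, for $\T$ and for each unsuccessful $\U$,
\begin{align*}
\Theta\tp\T&\Red^+(\Theta_1\tp\Lambda_1^\circ)+\Omega_1,
&|\Theta_1|\,\V(\Lambda_1)&\le|\Omega_1|\le|\Theta|\,\V(\Lambda_1),\\
\Theta_1\tp\U&\Red^+(\Theta'\tp\Lambda_\U^\circ)+\Omega_\U,
&|\Theta'|\,\V(\Lambda_\U)&\le|\Omega_\U|\le|\Theta_1|\,\V(\Lambda_\U).
\end{align*}
Put $\Omega=\Omega_1+\sum_\U\Lambda_1^\circ(\U)\,\Omega_\U$. The claim follows
from linearity, transitivity, \eqref{eq:split} and
$|\Theta'|\le|\Theta_1|\le|\Theta|$.
\end{proof}

\section{Soundness for the Testing Preorders}\label{sec:sound}

In both proofs we fix networks $\M,\N$ with the same interface, and a test
$\T$ which can be composed with each. We let $\M'$ and $\N'$ range over the
networks reachable from $\M$ and $\N$, and $\T'$ over the networks with the
graph and nodes of $\T$. Section~\ref{sec:comp} applies to all of these, with
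$I=\In(\M)=\In(\N)$.

\subsection{The May Case}

\begin{defi}[Simulations]\label{def:sim}
A relation $\rR$ between networks with the same interface is a
\emph{simulation} if $\M\rR\N$ implies the following.
\begin{enumerate}
\item If $\M$ is successful, then $\N\hyp\Theta$ for some successful
distribution $\Theta$.\footnote{That $\Theta$ has mass $1$ is also what is
used in \cite[Section~7.3]{CH}. Without it, a network which only diverges
would simulate a successful one.}
\item If $\M\ar{\lambda}\Delta$ with $\lambda\neq\iota$, then
$\N\Ar{\lambda}\Theta$ for some $\Theta$ with $\Delta\lR\Theta$. \qed
\end{enumerate}
\end{defi}

The simulation preorder of \cite{CH} matches weak actions of $\M$ as well, so
it is a simulation in this sense. The next theorem therefore contains the
soundness theorem of \cite[Section~6.1]{CH}.

\begin{thm}[Soundness for may-testing]\label{thm:may}
If $\M\rR\N$ for some simulation $\rR$, then $\M\may\N$.
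\end{thm}

The proof carries $\rR$ over to experiments. Let $\E\rS\Psi$ hold if either
\[
\V(\Psi)=1,\qquad\text{or}\qquad
\E=\M'\tp\T'\ \text{ and }\ \Psi=\N'\tp\T'\ \text{ with }\ \M'\rR\N'.
\]

\begin{lem}\label{lem:may}
Suppose $\E\rS\Psi$.
\begin{enumerate}
\item $\Psi\Red\Xi$ for some $\Xi$ with $\V(\Xi)\ge\V(\E)$.
\item If $\E\red\Phi$, then $\Psi\Red\Psi'$ for some $\Psi'$ with
$\Phi\lS\Psi'$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\V(\Psi)=1$, take $\Xi=\Psi'=\Psi$. Otherwise $\E=\M'\tp\T'$ and
$\Psi=\N'\tp\T'$, where $\M'\rR\N'$ and both $\N'$ and $\T'$ are unsuccessful.

(i) If $\M'$ is unsuccessful, take $\Xi=\Psi$. If it is successful, use
Definition~\ref{def:sim}(i) and \eqref{eq:private}.

(ii) A private reduction is matched by Definition~\ref{def:sim}(ii) and
\eqref{eq:private}. For a joint one, $\Phi=\Delta\tp\Lambda$ with
$\M'\ar{\lambda}\Delta$ and $\T'\resp{\lambda}\Lambda$. Then
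$\N'\Ar{\lambda}\Theta$ with $\Delta\lR\Theta$; for $\lambda=\iota$ take
$\Theta=\N'$. As $\rR$ relates networks to networks, $|\Theta|=|\Delta|=1$. By
Proposition~\ref{prop:comp}, $\Psi\Red(\Theta\tp\Lambda^\circ)+\Omega$ with
$\Omega$ successful and $|\Omega|=\V(\Lambda)$. Now
$(\Delta\tp\Lambda^\circ)\lS(\Theta\tp\Lambda^\circ)$. The rest of $\Phi$ has
mass $\V(\Lambda)$, and each of its states, if there are any, is related by
$\rS$ to $\Omega/\V(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:may}]
Let $\Phi_k\go,\Phi_k\st$ be a hyper-derivation from $\M\tp\T$ with outcome
$p$, and put $\Psi_0=\N\tp\T$. Suppose that
$(\Phi_k\go+\Phi_k\st)\lS\Psi_k$, which is true for $k=0$. By
Lemma~\ref{lem:lift}(i), $\Psi_k=\Psi_k\go+\Psi_k\st$ with
$\Phi_k\go\lS\Psi_k\go$ and $\Phi_k\st\lS\Psi_k\st$.
Lemmas~\ref{lem:may}(ii) and~\ref{lem:lift}(ii) give
$\Psi_k\go\Red\Psi_{k+1}$ with
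$(\Phi_{k+1}\go+\Phi_{k+1}\st)\lS\Psi_{k+1}$. Lemma~\ref{lem:may}(i) and
linearity give $\Psi_k\st\Red\Xi_k$ with $\V(\Xi_k)\ge\V(\Phi_k\st)$.

Thus $\Psi_k\Red\Psi_{k+1}+\Xi_k$ for every $k$. By concatenation, $\N\tp\T$
has a hyper-derivative of value at least $\sum_k\V(\Xi_k)\ge p$. Continuing to
a terminal hyper-derivative does not decrease the value.
\end{proof}

\subsection{The Must Case}

A network is \emph{deadlocked} if it is unsuccessful and has no $\tau$-action
and no output action.

\begin{defi}[Deadlock simulations]\label{def:ds}
A relation $\rR$ from networks to sub-distributions of networks is a
\emph{deadlock simulation} if $\N\rR\Theta$ implies the following.
\begin{enumerate}
\item If $\N\hyp\Delta$, then $\Theta\hyp\Theta'$ for some $\Theta'$ with
$\Delta\lR\Theta'$.
\item If $\N\ar{\lambda}\Delta$ for an input or output $\lambda$, then
$\Theta\Ar{\lambda}\Theta'$ for some $\Theta'$ with $\Delta\lR\Theta'$.
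\item If $\N$ is deadlocked, then $\Theta\hyp\Theta'$ for some deadlocked
$\Theta'$.
\end{enumerate}
It \emph{respects success} if $\V(\Theta)=0$ whenever $\N\rR\Theta$ and $\N$
is unsuccessful. \qed
\end{defi}

The relation defined in \cite[Section~6.2]{CH} satisfies (iii) and matches all
weak actions of $\N$, so it is a deadlock simulation in this sense.

\begin{thm}[Soundness for must-testing]\label{thm:must}
Let $\M$ and $\N$ have the same interface, and let $\N\rR\M$ for some deadlock
simulation $\rR$. Then $\M\must\N$, provided that at least one of the
following holds:
\begin{enumerate}[label=(\alph*)]
\item $\In(\M)\neq\emptyset$;
\item no successful network is reachable from $\M$, as when its code does not
use $\omega$;
\item $\rR$ respects success.
\end{enumerate}
\end{thm}

The statement in \cite{CH} assumes finitary networks and has no such proviso.
The proviso cannot be dropped, even for finitary networks.

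\begin{exa}\label{ex:counter}
Let $\M$ and $\N$ consist of one isolated node, running $\omega$ and
$\tau.\omega$ respectively. Neither is deadlocked, and neither has inputs or
outputs. Their only hyper-derivations are $\M\hyp\M$ and
$\N\hyp r\N+(1-r)\M$, for $0\le r\le1$, and all are matched by $\M\hyp\M$. So
$\{(\N,\M),(\M,\M)\}$ is a deadlock simulation, both here and in the sense of
\cite{CH}. Let $\T$ be a fresh isolated node running
$\mathrm{Div}\Leftarrow\tau.\mathrm{Div}$. Always scheduling the test shows
that $0\in\Res(\N\tp\T)$, whereas $\Res(\M\tp\T)=\{1\}$. Hence
$\M\not\must\N$.

The same test applies to any pair $(\N,\Theta)$ which violates (c): then $0$
is an outcome of $\N\tp\T$, while every outcome of $\Theta\tp\T$ is at least
$\V(\Theta)>0$. So (c) is necessary if all the pairs of $\rR$ are to be sound.
\end{exa}

We first reduce the theorem to case (c). Keep only those pairs $(\N',\Theta)$
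of $\rR$ in which $\N'$ is reachable from $\N$ and $\Theta$ is supported on
networks reachable from $\M$. This is still a deadlock simulation. In case (b)
it plainly respects success. In case (a) every unsuccessful $\N'$ has an input
action, since reactions always exist. This action is matched by $\Theta$, so
$\V(\Theta)=0$ by \eqref{eq:nosuccess}. Hence we may assume (c), which says
that Definition~\ref{def:ds}(ii) holds for $\lambda=\iota$ too.

Now let $\E\rS\Psi$ hold if either
\[
\V(\E)=1,\qquad\text{or}\qquad
\E=\N'\tp\T'\ \text{ and }\ \Psi=\Theta\tp\T'\ \text{ with }\ \N'\rR\Theta.
\]

\begin{lem}\label{lem:must}
Suppose $\E\rS\Psi$.
\begin{enumerate}
\item If $\E\Red_{\mathrm p}\Phi$, then $\Psi\Red\Psi'$ for some $\Psi'$ with
$\Phi\lS\Psi'$.
\item If $\E\red_{\mathrm j}\Phi$, then $\Psi\Red^+\Psi'$ for some $\Psi'$
with $\Phi\lS\Psi'$.
\item If $\E$ is terminal, then $\Psi\Red\Xi$ for some terminal $\Xi$ with
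$\V(\Xi)\le\V(\E)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\E$ is successful, then (i) holds with $\Psi'=\Psi$, (ii) is vacuous, and
any terminal hyper-derivative of $\Psi$ will do for (iii). Otherwise
$\E=\N'\tp\T'$ and $\Psi=\Theta\tp\T'$, where $\N'\rR\Theta$ and both $\N'$
and $\T'$ are unsuccessful.

(i) Here $\Phi=\Delta\tp\T'$ with $\N'\hyp\Delta$. Use
Definition~\ref{def:ds}(i) and \eqref{eq:private}.

(ii) Here $\Phi=\Delta\tp\Lambda$ with $\N'\ar{\lambda}\Delta$ and
$\T'\resp{\lambda}\Lambda$. Take $\Theta\Ar{\lambda}\Theta'$ with
$\Delta\lR\Theta'$. By Proposition~\ref{prop:comp},
$\Psi\Red^+(\Theta'\tp\Lambda^\circ)+\Omega$ with $|\Omega|\le\V(\Lambda)$.
Now $(\Delta\tp\Lambda^\circ)\lS(\Theta'\tp\Lambda^\circ)$. The rest of $\Phi$
is successful and has mass $\V(\Lambda)$, so each of its states, if there are
any, is related by $\rS$ to $\Omega/\V(\Lambda)$.

(iii) The test has a response to every output, and $\N'$ can perform $\iota$
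and every input from $I$. As $\E$ has no reductions,
Proposition~\ref{prop:decomp} shows that $\N'$ is deadlocked and that $\T'$
responds to outputs only. Take a deadlocked $\Theta'$ with
$\Theta\hyp\Theta'$, and put $\Xi=\Theta'\tp\T'$. Then $\Psi\Red\Xi$ by
\eqref{eq:private}, $\Xi$ is terminal by Proposition~\ref{prop:decomp}, and
$\V(\Xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:must}]
Put $\Phi_0=\N\tp\T$ and $\Psi_0=\M\tp\T$, and let $q\in\Res(\Phi_0)$. Using
Theorem~\ref{thm:hyper}(iii), cut a hyper-derivation with outcome $q$ at its
joint reductions:
\[
\Phi_k\Red_{\mathrm p}\Phi_k\go+\Phi_k\st,\qquad
\Phi_k\go\red_{\mathrm j}\Phi_{k+1},\qquad
q=\sum_k\V(\Phi_k\st),
\]
where each $\Phi_k\st$ is terminal. Suppose that $\Phi_k\lS\Psi_k$, which is
true for $k=0$. Lemma~\ref{lem:must}(i), Theorem~\ref{thm:hyper}(i) and
Lemma~\ref{lem:lift} give $\Psi_k\Red\Psi_k\go+\Psi_k\st$ with
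$\Phi_k\go\lS\Psi_k\go$ and $\Phi_k\st\lS\Psi_k\st$.
Lemmas~\ref{lem:must}(ii) and~\ref{lem:lift}(ii) give
$\Psi_k\go\Red^+\Psi_{k+1}$ with $\Phi_{k+1}\lS\Psi_{k+1}$.
Lemma~\ref{lem:must}(iii) and linearity give $\Psi_k\st\Red\Xi_k$, with
$\Xi_k$ terminal and $\V(\Xi_k)\le\V(\Phi_k\st)$. Thus, for every $k$,
\[
\Psi_k\Red\Psi_k\go+\Xi_k\qquad\text{and}\qquad
\Psi_k\go\Red{\cdot}\red{\cdot}\Red\Psi_{k+1}.
\]
This is a sequence of hyper-derivations, four for each $k$, of which
infinitely many are single steps. By concatenation,
$\M\tp\T\Red\sum_k\Xi_k$. The sum is terminal and has value at most $q$.
\end{proof}

\section{Technical development}\label{sec:technical}

It remains to prove Theorem~\ref{thm:hyper}, which does not involve networks.
We represent hyper-derivations by Markov chains, since these are easy to cut
and to join.

\begin{defi}[Schedules]
A \emph{schedule} is a Markov chain on a countable set of \emph{points}, with
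an initial sub-distribution $\mu$, a successor distribution $P(x)$ for each
point $x$, and a labelling $\ell$ of points by states, extended linearly to
sub-distributions. Each point $x$ is designated either a \emph{move}, in which
case $\ell(x)\to\ell(P(x))$, or a \emph{pause}, in which case all its
successors have the label $\ell(x)$.

The \emph{source} of the schedule is $\ell(\mu)$. Its \emph{result} assigns to
$s$ the probability that the chain makes finitely many moves and that its
label is eventually always $s$. \qed
\end{defi}

\begin{lem}\label{lem:sched}
$\Delta\hyp\Delta'$ if and only if some schedule has source $\Delta$ and
result $\Delta'$.
\end{lem}

\begin{proof}
Given a schedule, let $r_k(x)$ be the probability that its $(k+1)$st move is
made at $x$, and put $\Delta_k\go=\sum_xr_k(x)\ell(x)$. Let $\Delta_k\st(s)$
be the probability of making exactly $k$ moves and ending with the label $s$.
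Pauses preserve labels, so $\Delta_k\go+\Delta_k\st$ is the law of the label
just after the $k$th move, or the source if $k=0$. By the Markov property,
$\Delta_{k+1}\go+\Delta_{k+1}\st=\sum_xr_k(x)\ell(P(x))$. Hence these
sub-distributions form a hyper-derivation, and $\sum_k\Delta_k\st$ is the
result.

Conversely, given a hyper-derivation, put $\Delta_k=\Delta_k\go+\Delta_k\st$
and write $\Delta_k\go=\sum_ip_{ki}s_{ki}$ and
$\Delta_{k+1}=\sum_ip_{ki}\Theta_{ki}$, where $s_{ki}\to\Theta_{ki}$. Its
\emph{standard schedule} has three kinds of point.
\begin{itemize}
\item An \emph{exit} $z_s$ for each $s$ with $\Delta'(s)>0$. This is an
absorbing pause labelled $s$.
\item A pause $x_{ks}$ labelled $s$, whenever $\Delta_k(s)>0$. It leads to
$z_s$ with probability $\Delta_k\st(s)/\Delta_k(s)$, and to each $y_{ki}$ such
that $s_{ki}=s$ with probability $p_{ki}/\Delta_k(s)$.
\item A move $y_{ki}$ labelled $s_{ki}$. It leads to $x_{k+1,t}$ with
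probability $\Theta_{ki}(t)$.
\end{itemize}
The chain starts at $x_{0s}$ with probability $\Delta(s)$. By induction on $k$
it visits $x_{ks}$ with probability $\Delta_k(s)$, so it reaches $z_s$ with
probability $\sum_k\Delta_k\st(s)=\Delta'(s)$. A path which reaches no exit
makes infinitely many moves, so the result is $\Delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
(i) For linearity, take a disjoint union of schedules and scale their initial
sub-distributions. Given $\Delta\hyp\Delta'$, let $\Delta'_s$ be the result of
its standard schedule started at $x_{0s}$. Then $s\hyp\Delta'_s$ and
$\Delta'=\sum_s\Delta(s)\Delta'_s$.

(ii) Take disjoint standard schedules $C_k$ for the given hyper-derivations,
and start in $C_0$. Redirect the exit $z_s$ of $C_k$ so that it leads to the
point $x_{0s}$ of $C_{k+1}$ with probability
$\Delta_{k+1}(s)/(\Delta_{k+1}(s)+\Xi_k(s))$, and otherwise to a new absorbing
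pause labelled $s$. By induction the chain enters $C_k$ with law $\Delta_k$,
and is absorbed on leaving $C_k$ with law $\Xi_k$. So its result is at least
$\sum_k\Xi_k$.

A path which is never absorbed either stays in some $C_k$, where it makes
infinitely many moves, or passes through every $C_k$. For a single step
$\Delta_k\to\Delta_{k+1}$ we use the hyper-derivation which moves everything
once, so that every path through $C_k$ makes a move. If there are infinitely
many such $k$, the unabsorbed paths contribute nothing, and the result is
$\sum_k\Xi_k$. Transitivity is the case of the sequence
$\Delta\hyp\Delta'+\varepsilon$, $\Delta'\hyp\varepsilon+\Delta''$,
$\varepsilon\to\varepsilon$, $\varepsilon\to\varepsilon,\dots$

(iii) In the standard schedule, mark the moves whose transition belongs to
$\to_2$. Let $\mu_0=\mu$, let $\mu_k$ be the law of the point reached by the
$k$th marked move, and put $\Delta_k=\ell(\mu_k)$. Start the chain from
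$\mu_k$, with every marked move turned into an absorbing pause. This is a
schedule for $\to_1$. Its result is the sum of a part $\Delta_k\st$ absorbed
at exits and a part $\Delta_k\go=\sum_ya_y\ell(y)$, where $a_y$ is the
probability of absorption at the marked point $y$. So
$\Delta_k\hyp_1\Delta_k\go+\Delta_k\st$. By the Markov property
$\mu_{k+1}=\sum_ya_yP(y)$, whence $\Delta_k\go\to_2\Delta_{k+1}$. Likewise
$\Delta_k\st(s)$ is the probability that the original chain reaches $z_s$
after exactly $k$ marked moves, whence $\sum_k\Delta_k\st=\Delta'$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have derived both soundness theorems from one decomposition result, one
composition result, and the cutting and joining of Markov chains. Neither the
networks nor the tests need be finitary. We have not reproved that the
simulation preorders are preserved by $\tp$, since soundness does not require
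it. Example~\ref{ex:counter} does not affect the routing case study of
\cite{CH}, whose networks satisfy both (a) and (b) of Theorem~\ref{thm:must}.
We end by reviewing the work on which the proof draws.

The calculus, the multicast rule, deadlock simulations and the soundness
statements are due to Cerone and Hennessy \cite{CH}; see \cite{CH12,Cer} for
earlier accounts. Propositions~\ref{prop:decomp} and~\ref{prop:comp} take the
place of their results for a single node. As they point out, the idea that
must-testing of broadcast systems observes deadlock rather than refusals goes
back to Ene and Muntean \cite{EM}.

In \cite{DGHM08,DGHM09} Deng, van Glabbeek, Hennessy and Morgan characterise
the testing preorders of finite and finitary probabilistic CSP by simulations
and failure simulations; Deng and Tiu \cite{DT} treat a finite probabilistic
$\pi$-calculus. From this line of work we take lifting, hyper-derivations and
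the plan of carrying a simulation over to experiments.
Lemma~\ref{lem:lift}, linearity and transitivity are known from there. These
proofs also give successful states a special treatment, with a purpose similar
to that of our condition (c).

Schedules are a variant of the schedulers of Segala \cite{Seg} and of the
resolutions in \cite{DGHM11}, where testing by resolutions is shown to agree
with testing by derivations. Assembling a scheduler from the weak transitions
supplied by a simulation is the idea behind the soundness of probabilistic
forward simulations for trace distributions \cite{Seg,LSV}, and our may case
follows it. Cutting is a probabilistic form of the denesting law
$(a+b)^*=a^*(ba^*)^*$ of Kleene algebra \cite{Koz}. The main simplifications
offered here are to treat the test as a whole and to cut at joint reductions.

In \cite{CFLW} Chen, Fu, Long and Wu develop a distribution-based theory of
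probabilistic testing. It concerns may and fair equivalences for CCS and CSP,
rather than must-testing or local broadcast.

\appendix

\section{Finite Liftings}\label{app}

We check that our theorems give those of \cite{CH}, subject to the proviso of
Theorem~\ref{thm:must}, when Definition~\ref{def:lift} is restricted to finite
families.

Consider first the hypotheses. Allowing countable families only enlarges
liftings and weak actions. In Definitions~\ref{def:sim} and~\ref{def:ds} these
occur as a premise just once, in $\N\hyp\Delta$. A finitary network reaches
only finitely many $\tau$-transitions, so its hyper-derivations are the same
under both conventions. Hence the relations of \cite{CH}, restricted to the
networks reachable from finitary $\M$ and $\N$, satisfy our definitions.

The testing preorders are the same under both conventions, by the familiar
device of tossing all coins in advance \cite{Kuhn}. Take a hyper-derivation
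from an experiment, with outcome $p$, and its standard schedule. Choose the
successor of every pause $x$ beforehand, independently and with law $P(x)$. No
path visits a point $x_{ks}$ twice, so $p$ is the expected outcome of the
resulting schedule. Some choice therefore has outcome at least $p$, and some
choice has outcome at most $p$. Reductions have finite support, so each choice
uses finitely many reductions at each stage, and is a hyper-derivation under
the finite convention. Thus every outcome in our sense lies between two
outcomes in the sense of \cite{CH}, and every outcome in their sense is one in
ours.

\end{document}
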